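\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\dist}{\operatorname{dist}}

\title{Sharp asymptotics of Poincar\'e constants for nonlocal forms with visibility constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

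\begin{document}
\maketitle

\begin{abstract}
We consider the fractional $W^{s,p}$-energy on a dumbbell shaped domain in $\R^d$, where two points interact only if they see each other. We determine the leading term of the Poincar\'e constant of large balls, including its coefficient, for all $s\in(0,1)$, all $p\in[1,\infty)$ and every domain in the class of Kassmann and Wagner, who gave upper bounds for $sp<d$. For $sp\le1$ the order of growth is governed by the measure of the set of lines through the corridor, and for $sp<1$ every exponent between $d-1+sp$ and $d$ occurs. As an application we obtain the asymptotics of the spectral gap in singularly perturbed domains.
\end{abstract}

\noindent{\it AMS Subject Classification (MSC2020)}: 46E35, 47G20, 26D10, 53C65\\
\noindent{\it Keywords}: Nonlocal forms, Poincar\'e inequalities, dumbbell domains, capacity, integral geometry

\section{Introduction}

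\subsection{Motivation and Setup}

This article is about how efficiently a jump process moves between two large rooms when it cannot jump through walls. As a first example, take two half-spaces joined by a short tube. The process has two ways of changing sides. It can come close to the tube and work its way through in short steps, as a diffusion would. Or it can start far away and fly through the tube in a single jump. Which way dominates depends on the tail of the jump kernel and on how many straight lines pass through the tube. We settle this competition at the level of the Poincar\'e constant.

\medskip

The corresponding nonlocal forms with visibility constraint were introduced by Kassmann and Wagner \cite{KW}. One of their motives was to have a nonlocal counterpart of the eigenvalue problems for the Laplacian on dumbbells with a shrinking handle, see for example \cite{Arr95}. In the local theory, sharp orders for Poincar\'e constants on manifolds with ends are due to Grigor'yan, Ishiwata and Saloff-Coste \cite{GIS}. On the nonlocal side there is a substantial literature on domains where restricting the interactions changes the energy by a bounded factor only, see \cite{Dyd06,PrSa17,Rut} and \cite[Theorem 2]{KW}. Large dumbbells are not of this kind. For them, the best estimates that we know are those of \cite[Theorem 3]{KW}, which we recall below. All statements and numbers quoted from \cite{KW} refer to its arXiv version.

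\medskip

We now fix the framework. Let $d\ge2$ and $1\le p<\infty$. Let $D\subset\R^d$ be open, and put $B_R=B(0,R)$ and $D_R=D\cap B_R$. The set of mutually visible pairs is
\[
V=\{(x,y)\in D\times D \mid [x,y]\subset D\}.
\]
Given a symmetric kernel $k$ and $A\subset D$, we write
\[
\cE_A(u)=\iint_{V\cap(A\times A)}|u(x)-u(y)|^p\,k(x,y)\dd x\dd y ,\qquad \cE_R=\cE_{D_R}.
\]
The model case is $k(x,y)=|x-y|^{-d-sp}$ with $s\in(0,1)$. With $u_A$ denoting the mean of $u$ over $A$, the \emph{Poincar\'e constant} $P(R)\in[0,\infty]$ is the best constant in
\[
\int_{D_R}|u-u_{D_R}|^p\dd x\le P(R)\,\cE_R(u)\qquad(u\in L^p(D_R)).
\]

\subsection{Results}

We work with the following class of domains.

\medskip
\noindent{\bf Condition A$^*$:} There are disjoint open convex sets $D^+,D^-\subset D$, called the ends, such that, with $D_R^\pm=D^\pm\cap B_R$:
\begin{enumerate}[(i)]
\item the corridor $\Gamma^*=D\setminus(D^+\cup D^-)$ is bounded;
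\item $|D_R^\pm|\gtrsim R^d$ for large $R$;
\item there is $R_0\ge1$ with $\Gamma^*\subset B_{R_0}$, $D_{R_0}^\pm\ne\emptyset$ and $P(R_0)<\infty$.
\end{enumerate}

If (i) and (ii) hold but (iii) fails, then $P(R)=\infty$ for all large $R$. So (iii) is no real restriction. Condition A of \cite{KW} consists of (i), (ii) and the requirement that $D=D^+\cup\Gamma\cup D^-$ with a uniform domain $\Gamma$ that overlaps both ends. It implies Condition A$^*$, see Lemma \ref{lem:uniform}.

Assume Condition A and $sp<d$. Part (i) of \cite[Theorem 3]{KW} gives $P(R)\lesssim R^d$. Part (ii) asserts $P(R)\lesssim R^{d-1+sp}$ if $sp<1$ and
\begin{equation}\label{eq:C}
|\widetilde\Gamma\cap D_R^\pm|\gtrsim R\quad\text{for some convex set }\widetilde\Gamma\subset\Gamma .
\end{equation}
Matching lower bounds are given there for two model domains and $sp\ne1$. This leaves open the case $sp=1$, the range $sp\ge d$, the true order for a general domain, and the existence of a leading coefficient. Our main theorem answers all four questions.

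\medskip

To state it we need some quantities attached to $D$. Let $K^\pm$ be the interior of the recession cone of $D^\pm$, and set
\[
\Omega^\pm=K^\pm\cap B_1,\qquad v_\pm=|\Omega^\pm|,\qquad
M=\frac{v_+v_-^p+v_-v_+^p}{(v_++v_-)^p}.
\]
We write oriented lines as $t\mapsto w+t\theta$ with $\theta\in\Sp$ and $w\in\theta^\perp$. They carry the invariant measure $\mathrm d\mu=\mathrm dw\dd\theta$, where $\mathrm d\theta$ is surface measure. For $r\ge R_0$ let
\[
\cL_r=\{(\theta,w)\mid w+[-r,r]\theta\subset D,\ w\pm r\theta\in D^\pm\},\qquad m(r)=\mu(\cL_r).
\]
The function $m$ is finite and non-increasing. Its limit $m_\infty$ is the measure of the set of full lines in $D$ that lead from $D^-$ to $D^+$. The total rate of long jumps between the ends is
\[
\Phi(R)=\iint_{V\cap(D_R^-\times D_R^+)}\one_{\{|x-y|>1\}}\,k(x,y)\dd x\dd y .
\]
With $\Delta_Ru=u_{D_R^+}-u_{D_R^-}$, the capacity between the ends is
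\[
\Cp(D)=\inf\Big\{\cE_D(u)\ \Big|\ u\in L^\infty(D),\ \lim_{R\to\infty}\Delta_Ru=1\Big\}.
\]
For $sp=d$ we set
\[
\beta_\pm=\int_{K^\pm\cap\Sp}\int_{K^\pm}\frac{\big|\log|y|\big|^p}{|\theta-y|^{2d}}\dd y\dd\theta\in(0,\infty).
\]
For $sp>d$, functions in $W^{s,p}(\Omega^\pm)$ are continuous up to the boundary. We let $P_0\in(0,\infty)$ be the Poincar\'e constant of the two cones glued at their vertex, that is, the best constant in
\begin{equation}\label{eq:P0}
\int_\Omega|f-f_\Omega|^p\dd x\le P_0\big(|f_+|^p_{W^{s,p}(\Omega^+)}+|f_-|^p_{W^{s,p}(\Omega^-)}\big).
\end{equation}
Here $\Omega=\Omega^+\cup\Omega^-$, $f=f_\pm\in W^{s,p}(\Omega^\pm)$ on $\Omega^\pm$, and $f_+(0)=f_-(0)$.

\begin{theorem}\label{thm:main}
Let $s\in(0,1)$, $1\le p<\infty$ and $k(x,y)=|x-y|^{-d-sp}$. Let $D$ satisfy Condition A$^*$. Then the following holds as $R\to\infty$.
\begin{enumerate}[(i)]
\item If $\int_{R_0}^\infty m(r)r^{-sp}\dd r=\infty$, which forces $sp\le1$, then
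\[
P(R)\sim\frac{M R^d}{2\Phi(R)}\qquad\text{and}\qquad \Phi(R)\asymp\int_{R_0}^Rm(r)r^{-sp}\dd r .
\]
\item If $sp<d$ and $\int_{R_0}^\infty m(r)r^{-sp}\dd r<\infty$, in particular if $1<sp<d$, then $0<\Cp(D)<\infty$ and
\[
P(R)\sim\frac{M R^d}{\Cp(D)} .
\]
\item If $sp=d$, then
\[
P(R)\sim M\big(\beta_+^{-1/(p-1)}+\beta_-^{-1/(p-1)}\big)^{p-1}R^d(\log R)^{p-1}.
\]
\item If $sp>d$, then $P(R)\sim P_0R^{sp}$.
\end{enumerate}
\end{theorem}

In (i) the single long jumps determine the leading term, and in (ii) the neighbourhood of the corridor does. In (iii) and (iv) the shape of the corridor plays no role. Theorem \ref{thm:general} extends (i) and (ii) to all kernels admitted in \cite[Theorem 16]{KW}. For $sp\ge d$ we treat only the model kernel.

We can also say exactly which domains have the smallest possible order.

\begin{corollary}\label{cor:lines}
In the setting of Theorem \ref{thm:main} let $sp\le1$. The following are equivalent:
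\begin{enumerate}[(a)]
\item for large $R$, $P(R)\lesssim R^{d-1+sp}$ if $sp<1$, and $P(R)\lesssim R^d/\log R$ if $sp=1$;
\item $m_\infty>0$;
\item $D$ contains a line with direction in $K^+\cap(-K^-)$.
\end{enumerate}
If they hold, then
\[
P(R)\sim\frac{M}{m_\infty}\cdot
\begin{cases}
\dfrac{sp(1-sp)}{4(1-2^{-sp})}\,R^{d-1+sp},& sp<1,\\[3mm]
\dfrac{R^d}{2\log R},& sp=1.
\end{cases}
\]
\end{corollary}

The straight tube of \cite[Example 13]{KW} satisfies (c), so the rate stated there is the right one for that domain. Condition \eqref{eq:C} alone, however, does not give this rate. In Example \ref{ex:rates} we keep the same tube, change only the ends, and obtain every exponent in $[d-1+sp,d]$.

\medskip

Finally, let $p=2$ and consider the singularly perturbed domains $\varepsilon D\cap B_1$. Let $\lambda(\varepsilon)$ be the spectral gap of the visibility constrained form with kernel $|x-y|^{-d-2s}$ on this set, that is, the reciprocal of its Poincar\'e constant.

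\begin{corollary}\label{cor:gap}
Let $D$ satisfy Condition A$^*$. If $s\le\frac12$, assume also $m_\infty>0$. Then, as $\varepsilon\to0$,
\[
\lambda(\varepsilon)\sim\Big(\frac1{v_+}+\frac1{v_-}\Big)\cdot
\begin{cases}
\frac{2(1-4^{-s})}{s(1-2s)}\,m_\infty\,\varepsilon^{d-1},& s<\frac12,\\[1mm]
2m_\infty\,\varepsilon^{d-1}|\log\varepsilon|,& s=\frac12,\\[1mm]
\Cp(D)\,\varepsilon^{d-2s},& s>\frac12.
\end{cases}
\]
\end{corollary}

When $m_\infty=0$, the asymptotics of $\lambda(\varepsilon)=\varepsilon^{-2s}/P(1/\varepsilon)$ is still given by Theorem \ref{thm:main}.

\subsection{Organization of the article and notation}

\emph{Organization:} Section \ref{sec:ends} contains the basic estimates and reduces the problem to the asymptotics of a capacity. Section \ref{sec:lines} relates $\Phi$ to $m$. In Section \ref{sec:poincare} we prove the results stated above and discuss examples.

\medskip
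\noindent\emph{Notation:} We write $f\lesssim g$ if $f\le cg$ with $c$ independent of the functions and radii involved. We write $f\asymp g$ if $f\lesssim g\lesssim f$, and $f\sim g$ if $f/g\to1$. We abbreviate $[u]_R=\cE_R(u)^{1/p}$. The Gagliardo seminorm is $|f|^p_{W^{s,p}(A)}=\iint_{A\times A}|f(x)-f(y)|^p|x-y|^{-d-sp}\dd x\dd y$.

\section{Estimates on the ends and in the corridor}\label{sec:ends}

From now on $k(x,y)=\ell(|x-y|)|x-y|^{-d}$, where $\ell:(0,\infty)\to(0,\infty)$ is measurable and, for some $0<\delta\le\gamma<\infty$,
\begin{equation}\label{eq:ell}
\int_0^1r^{p-1}\ell(r)\dd r<\infty,\qquad
\lambda^{-\gamma}\lesssim\frac{\ell(\lambda r)}{\ell(r)}\lesssim\lambda^{-\delta}\quad(\lambda\ge1,\ r>0).
\end{equation}
In particular $\int_r^\infty\ell(t)\dd t/t\lesssim\ell(r)$. The model case is $\ell(r)=r^{-sp}$, with $\gamma=\delta=sp$. Except in Lemma \ref{lem:uniform}, $D$ satisfies Condition A$^*$.

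We use standard facts on recession cones, see \cite[Section 8]{Roc70}. For $z\in D^\pm$, the sets $R^{-1}(D^\pm-z)$ decrease to the recession cone of $D^\pm$ as $R\to\infty$. By (ii) this cone has positive volume, so it equals $\overline{K^\pm}$. Moreover
\begin{equation}\label{eq:cone}
z+\overline{K^\pm}\subset D^\pm,\qquad
\lim_{R\to\infty}\one_{D^\pm}(Rx)=\one_{K^\pm}(x)\quad(x\notin\partial K^\pm).
\end{equation}
Hence $|D_R^\pm|\sim v_\pm R^d$, and $|D_r^\pm|\asymp r^d$ for all $r\ge R_0$.

The first lemma is the dyadic comparison of means that is also used in \cite{KW}.

\begin{lemma}\label{lem:ends}
For $R_0\le r\le R$ and $u\in L^p(D_R)$,
\begin{align}
\int_{D_r^\pm}|u-u_{D_r^\pm}|^p\dd x&\lesssim\ell(r)^{-1}\cE_{D_r^\pm}(u),\label{eq:convex}\\
|u_{D_R^\pm}-u_{D_{R_0}^\pm}|&\lesssim\ell(R)^{-1/p}[u]_R.\label{eq:crude}
\end{align}
If $\gamma<d$, then also
\begin{equation}\label{eq:transient}
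\int_{D_r^\pm}|u-u_{D_R^\pm}|^p\dd x\lesssim\ell(r)^{-1}\cE_R(u).
\end{equation}
\end{lemma}

\begin{proof}
All pairs in $D_r^\pm$ are visible and satisfy $k(x,y)\gtrsim\ell(r)r^{-d}$. So \eqref{eq:convex} follows from Jensen's inequality. Applying it at the radii $r_j=\min\{2^jr,R\}$ and summing the differences of consecutive means, we get
\[
|u_{D_R^\pm}-u_{D_r^\pm}|\lesssim[u]_R\sum_{j\ge0,\ 2^jr\le R}\big(r_j^d\ell(r_j)\big)^{-1/p}.
\]
Since $r_j^d\ell(r_j)\gtrsim(R/r_j)^\delta\ell(R)$, we obtain \eqref{eq:crude}. If $\gamma<d$, we use instead $r_j^d\ell(r_j)\gtrsim2^{j(d-\gamma)}r^d\ell(r)$. The sum is then $\lesssim(r^d\ell(r))^{-1/p}$, which together with \eqref{eq:convex} gives \eqref{eq:transient}.
\end{proof}

By part (iii) of Condition A$^*$,
\begin{equation}\label{eq:core}
|\Delta_{R_0}u|+\|u-u_{D_{R_0}^+}\|_{L^p(\Gamma^*)}\lesssim[u]_{R_0}.
\end{equation}

The next observation is simple but decisive. From a distant point, jumps to the other end are rarer than other jumps of the same length by a factor $|x|^{1-d}$.

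\begin{lemma}\label{lem:cross}
Every segment in $D$ from $D^-$ to $D^+$ meets $\Gamma^*$. For $x\in D^\pm$ with $|x|\ge2R_0$,
\[
\kappa(x):=\int_{\{y\in D^\mp\mid(x,y)\in V\}}k(x,y)\dd y\lesssim|x|^{1-d}\ell(|x|).
\]
\end{lemma}

\begin{proof}
A segment is connected and $D^\pm$ are disjoint open sets, which proves the first claim. So for each $y$ in the integral, $[x,y]$ meets $B_{R_0}$. Hence $|x-y|\ge|x|/2$, and the direction of $y-x$ lies in a spherical cap of measure $\lesssim|x|^{1-d}$. In polar coordinates, $\kappa(x)\lesssim|x|^{1-d}\int_{|x|/2}^\infty\ell(t)\dd t/t$.
\end{proof}

To compute energies of test functions we sort the pairs in $V\cap(D_R\times D_R)$ into three classes. A pair is \emph{central} if at least one of its points is in $B_{2R_0}$. Any other pair is \emph{internal} if both points are in the same end, and \emph{crossing} if not. By Lemma \ref{lem:cross}, the crossing pairs contribute to $\cE_R(u)$ at most a constant times
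\begin{equation}\label{eq:crossing}
\int_{D_R\setminus B_{2R_0}}|u(x)|^p\,|x|^{1-d}\ell(|x|)\dd x .
\end{equation}
For central pairs we use the following fact: if $u$ is locally $L$-Lipschitz in $D$, then $|u(x)-u(y)|\le L|x-y|$ on $V$. We fix the cut-off function $\eta(x)=\min\{1,(|x|/R_0-1)_+\}$, which vanishes on $B_{R_0}$ and equals $1$ outside $B_{2R_0}$.

\medskip

We now reduce the problem to the capacity
\[
\Cp_R=\inf\{\cE_R(u)\mid u\in L^p(D_R),\ \Delta_Ru=1\}.
\]
The principle that a small spectral gap is a capacity divided by a mass is familiar from metastability, see \cite{BdH15}.

\begin{proposition}\label{prop:reduction}
For $R\ge R_0$ we have $\Cp_R>0$ and $P(R)<\infty$. If $\Cp_R=o(R^d\ell(R))$ as $R\to\infty$, then $P(R)\sim MR^d/\Cp_R$.
\end{proposition}

\begin{proof}
By \eqref{eq:crude} and \eqref{eq:core}, $|\Delta_Ru|\lesssim\ell(R)^{-1/p}[u]_R$, so $\Cp_R>0$. Let $\bar u$ be equal to $u_{D_R^-}$ on $D_R^-$, and to $u_{D_R^+}$ on the rest of $D_R$. Then \eqref{eq:convex}, \eqref{eq:crude} and \eqref{eq:core} give
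\[
\|u-\bar u\|_{L^p(D_R)}\lesssim\ell(R)^{-1/p}[u]_R .
\]
With $a=|D_R^-|$ and $b=|D_R|-a$ we have
\[
\|\bar u-\bar u_{D_R}\|^p_{L^p(D_R)}=M_R|\Delta_Ru|^p,\qquad M_R:=\frac{ab^p+ba^p}{(a+b)^p}\sim MR^d .
\]
The map $f\mapsto f-f_{D_R}$ has norm at most $2$ on $L^p(D_R)$. Therefore
\[
\Big|\|u-u_{D_R}\|_{L^p(D_R)}-M_R^{1/p}|\Delta_Ru|\Big|\lesssim\ell(R)^{-1/p}[u]_R .
\]
Taking the supremum over $[u]_R\le1$ yields
\[
\big|P(R)^{1/p}-(M_R/\Cp_R)^{1/p}\big|\lesssim\ell(R)^{-1/p},
\]
and the remaining claims follow.
\end{proof}

It remains to show that our class of domains contains the one of \cite{KW}. Recall that a domain $G$ is uniform if, for some $c>0$, any $x,z\in G$ are joined by a curve $\sigma:[0,l]\to G$, parametrized by arc length, with $cl\le|x-z|$ and $\dist(\sigma(t),\partial G)\ge c\min\{t,l-t\}$. See \cite{PrSa17} for the equivalent definition by Whitney chains that is used in \cite{KW}. The proof below is the usual chaining argument, cf.\ \cite{HV13}.

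\begin{lemma}\label{lem:uniform}
Let $D$ be connected and satisfy (i) and (ii) of Condition A$^*$. If $\Gamma^*$ is contained in a uniform domain $G\subset D$, then (iii) holds too.
\end{lemma}

\begin{proof}
Fix $z\in G$. Since $\Gamma^*$ is bounded, every $x\in\Gamma^*$ is joined to $z$ by a curve $\sigma$ of length $\lesssim1$ with $\sigma(0)=x$ and $\dist(\sigma(t),\partial D)\gtrsim t$. Take a Whitney decomposition of $D$, so fine that the convex hull of any two touching cubes lies in $D$. Write $L(S)$ for the side length of a cube $S$. Let $S^*$ be the union of the cubes touching $S$, including $S$, and put
\[
e(S)=\iint_{S\times S^*}|u(x)-u(y)|^pk(x,y)\dd x\dd y .
\]
If $L(S)\lesssim1$, then $\ell(L(S))\gtrsim L(S)^{-\delta}$. So Jensen's inequality gives, for $S'$ touching $S$,
\begin{equation}\label{eq:cubes}
\frac1{|S|}\int_S|u-u_S|^p\dd x+|u_S-u_{S'}|^p\lesssim L(S)^\delta\,\frac{e(S)}{|S|}.
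\end{equation}

Fix a cube $Q_*\ni z$. Let $Q$ be a cube containing a point $x\in\Gamma^*$. Among the cubes met by $\sigma$ choose a chain $Q=Q_0,\dots,Q_n=Q_*$ of distinct cubes in which consecutive cubes touch. The properties of $\sigma$ give $L(Q_i)\lesssim1$ and $Q\subset cQ_i$, where $cQ_i$ is the concentric dilate by a fixed factor. In particular the chain has boundedly many cubes of each size, so $\sum_iL(Q_i)^{\delta/p}\lesssim1$. By \eqref{eq:cubes},
\[
\int_Q|u-u_{Q_*}|^p\dd x\lesssim|Q|\max_i\frac{e(Q_i)}{|Q_i|}\le|Q|\sum_i\frac{e(Q_i)}{|Q_i|}.
\]
A cube $S$ occurs only in chains of cubes $Q\subset cS$, and all chains lie in a fixed ball. Summing over $Q$ we get $\int_{\Gamma^*}|u-u_{Q_*}|^p\lesssim\cE_{R_0}(u)$ for $R_0$ large.

Finally, since $D$ is connected, two finite chains join $Q_*$ to cubes that overlap $D^+$ and $D^-$. Choose $R_0$ so large that $B_{R_0}$ contains these chains too. Then \eqref{eq:cubes} and \eqref{eq:convex}, whose proof does not use (iii), give $\int_{D_{R_0}^\pm}|u-u_{Q_*}|^p\lesssim\cE_{R_0}(u)$. Hence $P(R_0)<\infty$.
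\end{proof}

\section{Lines through the corridor}\label{sec:lines}

Let $R_0\le r'\le r$. If the segment $w+[r',r]\theta$ lies in $D$, then it avoids $B_{R_0}$, and so it lies in a single end. Hence the sets $\cL_r$ decrease in $r$. They are open, and by Lemma \ref{lem:cross} they are contained in $\{|w|<R_0\}$. Thus $m$ is finite and non-increasing, and $m_\infty=\mu(\cL_\infty)$ with $\cL_\infty=\bigcap_r\cL_r$.

We use the Blaschke--Petkantschin formula for lines: for measurable $g\ge0$,
\begin{equation}\label{eq:BP}
\iint g(x,y)\dd x\dd y=\int\!\!\iint_{a+b>0}g(w-a\theta,w+b\theta)\,(a+b)^{d-1}\dd a\dd b\dd\mu(\theta,w).
\end{equation}
It follows from polar coordinates for $y-x$ and Fubini's theorem. Ludwig \cite{Lud14} used it in a similar way for fractional perimeters.

\begin{proposition}\label{prop:lines}
\begin{enumerate}[(i)]
\item For $R\ge R_0$, $\ 1+\Phi(R)\asymp1+\int_{R_0}^Rm(r)\ell(r)\dd r$.
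\item If $\ell(r)=r^{-\alpha}$, then as $R\to\infty$,
\[
\Phi(R)=(m_\infty+o(1))\cdot
\begin{cases}\frac{2(1-2^{-\alpha})}{\alpha(1-\alpha)}R^{1-\alpha},&0<\alpha<1,\\ \log R,&\alpha=1.\end{cases}
\]
\item $m_\infty>0$ if and only if $D$ contains a line with direction in $K^+\cap(-K^-)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider a pair $x=w-a\theta\in D^-_R$, $y=w+b\theta\in D^+_R$ that contributes to $\Phi(R)$. The segment $[x,y]$ meets $B_{R_0}$, so $|w|<R_0$ and $-R_0<a,b<R$. If $a\wedge b<R_0$, the pair is central, and all such pairs together contribute $O(1)$ to $\Phi(R)$. Otherwise $(\theta,w)\in\cL_{a\wedge b}$. Conversely, if $R_0\le a,b\le R-R_0$ and $(\theta,w)\in\cL_{a\vee b}$, then the pair contributes to $\Phi(R)$. By \eqref{eq:BP}, for $R\ge2R_0$,
\begin{equation}\label{eq:sandwich}
\begin{split}
\Phi(R)&\ge\iint_{[R_0,R-R_0]^2}m(a\vee b)\frac{\ell(a+b)}{a+b}\dd a\dd b,\\
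\Phi(R)&\le\iint_{[R_0,R]^2}m(a\wedge b)\frac{\ell(a+b)}{a+b}\dd a\dd b+O(1).
\end{split}
\end{equation}

(i) The second integral is at most $2\int_{R_0}^Rm(a)\int_{2a}^\infty\ell(t)\frac{\dd t}t\dd a\lesssim\int_{R_0}^Rm\ell$. Restricting the first one to $a/2\le b\le a$ shows that it is $\gtrsim\int_{2R_0}^{R-R_0}m\ell$ for $R\geq 3R_0$. Since $m\ell$ is bounded on $[R_0,\infty)$, the claim follows.

(ii) Let $I(R)=\iint_{[R_0,R]^2}(a+b)^{-1-\alpha}\dd a\dd b$. Direct integration gives $I(R)\sim\frac{2(1-2^{-\alpha})}{\alpha(1-\alpha)}R^{1-\alpha}$ for $\alpha<1$, and $I(R)\sim\log R$ for $\alpha=1$. For fixed $\rho$, the region $a\wedge b\le\rho$ contributes a bounded amount to $I(R)$. So \eqref{eq:sandwich} gives
\[
m_\infty\le\liminf_{R\to\infty}\frac{\Phi(R)}{I(R)}\le\limsup_{R\to\infty}\frac{\Phi(R)}{I(R)}\le m(\rho).
\]
Now let $\rho\to\infty$.

(iii) If $(\theta,w)\in\cL_\infty$, then $D^\pm$ contains a ray with direction $\pm\theta$, so $\pm\theta\in\overline{K^\pm}$. The sets $\partial K^\pm\cap\Sp$ are null sets of the sphere. Hence $m_\infty>0$ implies that $\pm\theta\in K^\pm$ for some line in $\cL_\infty$. Conversely, let $D$ contain a line with $\pm\theta\in K^\pm$. By \eqref{eq:cone} it belongs to $\cL_r$ for some $r$. All nearby lines $(\theta',w')$ belong to $\cL_r$ and have $\pm\theta'\in K^\pm$. By \eqref{eq:cone} again, they belong to $\cL_\infty$.
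\end{proof}

\section{Asymptotics of the Poincar\'e constant}\label{sec:poincare}

We begin with the range $sp<d$, where we can allow general kernels.

\begin{theorem}\label{thm:general}
Let $D$ satisfy Condition A$^*$ and let $\ell$ satisfy \eqref{eq:ell} with $\gamma<d$.
\begin{enumerate}[(i)]
\item If $\int_{R_0}^\infty m\ell=\infty$, then $P(R)\sim MR^d/(2\Phi(R))$.
\item If $\int_{R_0}^\infty m\ell<\infty$, then $0<\Cp(D)<\infty$ and $P(R)\sim MR^d/\Cp(D)$.
\end{enumerate}
In both cases, for large $R$,
\[
P(R)\asymp R^d\Big(1+\int_{R_0}^Rm(r)\ell(r)\dd r\Big)^{-1}.
\]
\end{theorem}

\begin{proof}
For $\rho\ge2R_0$ let
\[
W_\rho=V\cap\big((D_R^-\setminus B_\rho)\times(D_R^+\setminus B_\rho)\big),\qquad\Phi_\rho(R)=\iint_{W_\rho}k\dd x\dd y .
\]
Pairs in $W_\rho$ have distance greater than $1$, and $\int_{|h|>1}\ell(|h|)|h|^{-d}\dd h<\infty$. So $\Phi_\rho(R)=\Phi(R)+O(1)$ for each fixed $\rho$.

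Consider the test function $\chi=\frac12\eta\,(\one_{D^+}-\one_{D^-})$. It satisfies $\Delta_R\chi\to1$, and $|\chi(x)-\chi(y)|\le1\wedge|x-y|$ on $V$. Central pairs contribute $O(1)$ to its energy by \eqref{eq:ell}, and internal pairs contribute nothing. Therefore
\begin{equation}\label{eq:upper}
\cE_R(\chi)=2\Phi(R)+O(1),\qquad\Cp_R\le(1+o(1))\,\cE_R(\chi).
\end{equation}
After increasing $\gamma$ we may assume $1<\gamma<d$. Then Proposition \ref{prop:lines}(i) and \eqref{eq:ell} give
\[
1+\Phi(R)\lesssim1+\int_{R_0}^R\ell(r)\dd r\lesssim R^\gamma\ell(R)=o(R^d\ell(R)).
\]
So Proposition \ref{prop:reduction} applies, and it remains to find the asymptotics of $\Cp_R$.

\smallskip
(i) Here $\Phi(R)\to\infty$. Let $\Delta_Ru=1$ and $2R_0\le\rho\le R$. We split $D_R^\pm\setminus B_\rho$ into dyadic shells and use Lemma \ref{lem:cross} and \eqref{eq:transient} on each of them. This gives
\[
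\int_{D_R^\pm\setminus B_\rho}|u-u_{D_R^\pm}|^p\kappa\dd x\lesssim\sum_{j\ge0}(2^j\rho)^{1-d}\,\cE_R(u)\lesssim\rho^{1-d}\cE_R(u).
\]
For $(x,y)\in W_\rho$ we have
\[
1\le|u(y)-u(x)|+|u(x)-u_{D_R^-}|+|u(y)-u_{D_R^+}|.
\]
Take norms in $L^p(W_\rho,k\dd x\dd y)$. The set $W_\rho$ is disjoint from its image under $(x,y)\mapsto(y,x)$, so it carries at most half of the energy. We obtain
\[
\Phi_\rho(R)^{1/p}\le\big(2^{-1/p}+c\rho^{(1-d)/p}\big)[u]_R ,
\]
with $c$ independent of $\rho$, $R$ and $u$. Letting first $R\to\infty$ and then $\rho\to\infty$ shows $\liminf\Cp_R/\Phi(R)\ge2$. Together with \eqref{eq:upper}, $\Cp_R\sim2\Phi(R)$.

\smallskip
(ii) Here $\Phi$ is bounded, so $\Cp(D)\le\cE_D(\chi)<\infty$. By \eqref{eq:transient} with $r=R_0$ and by \eqref{eq:core}, $|\Delta_Ru|\lesssim[u]_R$. Hence $\Cp_R\gtrsim1$. The definitions give $\limsup\Cp_R\le\Cp(D)$.

For the converse put $A=\liminf\Cp_R$. Choose $R_n\to\infty$ and functions $u_n$ with mean $1$ on $D_{R_n}^+$, mean $0$ on $D_{R_n}^-$, and $\cE_{R_n}(u_n)\to A$. Let $w_n=(u_n\vee0)\wedge1$, extended by zero to $D$. By \eqref{eq:transient}, for $R_0\le r\le R_n$,
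\[
\cE_r(w_n)\le\cE_{R_n}(u_n),\qquad\int_{D_r^\pm}|w_n-\one_{D^+}|^p\dd x\lesssim\ell(r)^{-1}.
\]
A subsequence of $(w_n)$ converges weakly$^*$ in $L^\infty(D)$ to some $w$. Both left-hand sides are convex functionals on $L^2(D_r)$, and they are lower semicontinuous by Fatou's lemma. Hence they are weakly lower semicontinuous. It follows that $\cE_r(w)\le A$ for all $r$, and
\[
\int_{D_r^\pm}|w-\one_{D^+}|^p\dd x\lesssim\ell(r)^{-1}=o(r^d).
\]
So $\Delta_rw\to1$ and $\Cp(D)\le\cE_D(w)\le A$. This proves $\Cp_R\to\Cp(D)\in(0,\infty)$.

\smallskip
The last assertion of the theorem now follows from Proposition \ref{prop:lines}(i).
\end{proof}

\begin{remark}
In this proof the convexity of the ends enters only through $|D_R^\pm|\sim v_\pm R^d$ with $v_\pm>0$, and through \eqref{eq:convex}. So Theorem \ref{thm:general} holds for any disjoint open ends with these two properties.
\end{remark}

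We turn to $sp=d$. Then $k(x,y)=|x-y|^{-2d}$ and $p>d$. Two-sided logarithmic bounds for fractional capacities of annuli are known in this case, see \cite{Cos09,Aga26}. We need the exact constant in a cone, and it comes from a symmetrization in cylindrical coordinates.

\begin{lemma}\label{lem:critical}
Let $sp=d$ and $\varepsilon>0$. For all large $R$ and all $u\in L^p(D_R)$,
\[
|u_{D_R^\pm}-u_{D_{R_0}^\pm}|\le(1+\varepsilon)\,\beta_\pm^{-1/p}(\log R)^{1-1/p}\,\cE_{D_R^\pm}(u)^{1/p}.
\]
\end{lemma}

\begin{proof}
We treat $D^+$. Write $\Sigma=K^+\cap\Sp$, $E=\cE_{D_R^+}(u)$ and $a=u_{D_R^+}-u_{D_{R_0}^+}$. Fix $z\in D_{R_0}^+$. For $\theta\in\Sigma$ and $t\le\log(R-R_0)$ put $U(t,\theta)=u(z+e^t\theta)$. These points lie in $D_R^+$ by \eqref{eq:cone}. With $x=z+e^t\theta$ and $y=z+e^{t'}\theta'$,
\[
\frac{\dd x\dd y}{|x-y|^{2d}}=G(t'-t,\theta,\theta')\dd t\dd t'\dd\theta\dd\theta',\qquad
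G(h,\theta,\theta')=(2\cosh h-2\theta\cdot\theta')^{-d}.
\]
The same substitution shows $\beta_+=\int_{\R\times\Sigma\times\Sigma}|h|^pG\dd h\dd\theta\dd\theta'$.

Fix $H>1$. Let $\nu$ be the measure $G\dd h\dd\theta\dd\theta'$ on $\{1/H<|h|<H\}\times\Sigma\times\Sigma$. It has a bounded density and is invariant under exchanging $\theta$ and $\theta'$. Moreover $\beta_H:=\int|h|^p\dd\nu\to\beta_+$ as $H\to\infty$. For $R>R_0+e^H$ put $T=\log(R-R_0)-H$ and
\[
A(h,\theta,\theta')=\int_0^T\big(U(t+\tfrac h2,\theta')-U(t-\tfrac h2,\theta)\big)\dd t .
\]
H\"older's inequality in $t$ gives $\|A\|_{L^p(\nu)}\le T^{1-1/p}E^{1/p}$. Next,
\begin{gather*}
A(h,\theta,\theta')+A(h,\theta',\theta)=A(h,\theta,\theta)+A(h,\theta',\theta'),\\
A(h,\theta,\theta)=\int_{T-h/2}^{T+h/2}U(t,\theta)\dd t-\int_{-h/2}^{h/2}U(t,\theta)\dd t .
\end{gather*}
Consequently $|A(h,\theta,\theta)-ha|\le F(\theta)$ for $|h|<H$, where
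\[
F(\theta)=\int_{T-H}^{T+H}|U(t,\theta)-u_{D_R^+}|\dd t+\int_{-H}^H|U(t,\theta)-u_{D_{R_0}^+}|\dd t .
\]
Let $c_H$ denote constants that may depend on $H$ but not on $R$ or $u$. By \eqref{eq:convex} with $\ell(r)=r^{-d}$, applied at the radii $R$ and $R_0+e^H$,
\[
\|F\|_{L^p(\Sigma)}^p\le c_H\Big(R^{-d}\int_{D_R^+}|u-u_{D_R^+}|^p+\int_{D^+_{R_0+e^H}}|u-u_{D_{R_0}^+}|^p\Big)\le c_HE .
\]
We now take $L^p(\nu)$-norms in
\[
2|ha|\le|A(h,\theta,\theta')|+|A(h,\theta',\theta)|+F(\theta)+F(\theta')
\]
and find $\beta_H^{1/p}|a|\le(T^{1-1/p}+c_H)E^{1/p}$. Choose first $H$ and then $R$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Parts (i) and (ii) are Theorem \ref{thm:general} and Proposition \ref{prop:lines}(i) for $\ell(r)=r^{-sp}$.

\medskip
(iii) Put $b_\pm=\beta_\pm^{-1/(p-1)}$ and $b=b_++b_-$. Since $R^d\ell(R)=1$ and $p>1$, Proposition \ref{prop:reduction} shows that it suffices to prove
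\[
\Cp_R\sim(b\log R)^{1-p}.
\]
We have $\cE_{D_R^+}+\cE_{D_R^-}\le\cE_R$. So Lemma \ref{lem:critical}, \eqref{eq:core} and H\"older's inequality for sums give, for large $R$,
\[
|\Delta_Ru|\le\big((1+\varepsilon)(b\log R)^{1-1/p}+c\big)[u]_R .
\]
This is the lower bound for $\Cp_R$.

For the upper bound take $u(x)=\pm b_\pm\log^+(|x|/R_0)$ on $D^\pm$ and $u=0$ on $\Gamma^*$. Then $\Delta_Ru=b\log R+O(1)$. Central pairs satisfy $|u(x)-u(y)|\lesssim\log(1+|x-y|)$, so they contribute $O(1)$ to $\cE_R(u)$ because $p>d$. Crossing pairs contribute $O(1)$ by \eqref{eq:crossing}, because $\int_2^\infty(\log r)^pr^{-d}\dd r<\infty$. The internal pairs in $D^\pm$ contribute at most
\[
b_\pm^p\int_{2R_0}^R\bigg(\int_{\Sp}\int_{\R^d}\one_{D^\pm}(r\theta)\one_{D^\pm}(ry)\frac{\big|\log|y|\big|^p}{|\theta-y|^{2d}}\dd y\dd\theta\bigg)\frac{\dd r}r .
\]
By \eqref{eq:cone} and dominated convergence, the bracket tends to $\beta_\pm$ as $r\to\infty$. Since $b_\pm^p\beta_\pm=b_\pm$, we get $\cE_R(u)\le(1+o(1))\,b\log R$. Dividing by $|\Delta_Ru|^p$ gives the upper bound.

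\medskip
(iv) Let $\Omega_R^\pm=R^{-1}D_R^\pm$. These are convex subsets of $B_1$ of volume $\gtrsim1$, and $\one_{\Omega_R^\pm}\to\one_{\Omega^\pm}$ almost everywhere. By convexity, $|\Omega_R^\pm\cap B(x,r)|\gtrsim r^d$ for $x\in\Omega_R^\pm$ and $r\le2$. Comparing means over dyadic balls as in Lemma \ref{lem:ends} therefore gives Morrey's inequality
\begin{equation}\label{eq:morrey}
|f(x)-f(y)|\lesssim|x-y|^{s-d/p}\,|f|_{W^{s,p}(\Omega_R^\pm)}\qquad(x,y\in\Omega_R^\pm)
\end{equation}
for the continuous representative, uniformly in $R\ge R_0$. The same holds on $\Omega^\pm$, and so $P_0<\infty$.

\emph{Upper bound.} Let $R_n\to\infty$, and let $u_n$ be any functions with $\cE_{R_n}(u_n)=R_n^{d-sp}$ and mean zero on $D_{R_0}$. Let $f_n^\pm$ be the restriction of $u_n(R_n\,\cdot)$ to $\Omega_{R_n}^\pm$. By scaling and by part (iii) of Condition A$^*$,
\begin{equation}\label{eq:normalized}
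\sum_\pm|f_n^\pm|^p_{W^{s,p}(\Omega_{R_n}^\pm)}\le1,\qquad
\int_{D_{R_0}}|u_n|^p\dd x\le P(R_0)R_n^{d-sp}\to0 .
\end{equation}
So there are points $x_n^\pm\in R_n^{-1}D_{R_0}^\pm$ with $f_n^\pm(x_n^\pm)\to0$, and $x_n^\pm\to0$. Extend $f_n^\pm$ to $\overline{B_1}$, keeping the H\"older bound \eqref{eq:morrey}. Along a subsequence, $f_n^\pm\to f_\pm$ uniformly, and $f_\pm(0)=0$. Fatou's lemma gives $\sum_\pm|f_\pm|^p_{W^{s,p}(\Omega^\pm)}\le1$. By \eqref{eq:normalized} the corridor does not contribute in the limit. Hence, along this subsequence,
\[
\frac{\int_{D_{R_n}}|u_n-(u_n)_{D_{R_n}}|^p}{R_n^{sp}\,\cE_{R_n}(u_n)}
=R_n^{-d}\int_{D_{R_n}}|u_n-(u_n)_{D_{R_n}}|^p\longrightarrow\int_\Omega|f-f_\Omega|^p\le P_0 .
\]
Choosing $u_n$ almost extremal proves $\limsup R^{-sp}P(R)\le P_0$.

\emph{Lower bound.} The sets $\Omega^\pm$ are bounded and convex, hence Lipschitz. So restrictions of $C_c^\infty(\R^d)$-functions are dense in $W^{s,p}(\Omega^\pm)$, see \cite[Theorems 2.4 and 5.4]{DPV12}. Convergence in this space is uniform, and we may subtract constants. It therefore suffices to test \eqref{eq:P0} with Lipschitz functions $f_\pm$ on $\R^d$ that vanish at $0$.

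Given such a pair, put $u(x)=\eta(x)f_\pm(x/R)$ on $D^\pm$ and $u=0$ on $\Gamma^*$. Then $|u(x)|\lesssim|x|/R$, and $u$ is locally Lipschitz with constant $\lesssim1/R$. Central pairs contribute to $\cE_R(u)$ at most a constant times
\[
R^{-p}\int_{|h|<2R}|h|^{p-d-sp}\dd h\lesssim R^{-sp}.
\]
Crossing pairs contribute $\lesssim R^{1-sp}$ by \eqref{eq:crossing}. Both amounts are $o(R^{d-sp})$. Internal pairs contribute at most $R^{d-sp}\sum_\pm|f_\pm|^p_{W^{s,p}(\Omega_R^\pm)}$. By dominated convergence,
\begin{gather*}
\limsup_{R\to\infty}R^{sp-d}\cE_R(u)\le\sum_\pm|f_\pm|^p_{W^{s,p}(\Omega^\pm)},\\
R^{-d}\int_{D_R}|u-u_{D_R}|^p\dd x\longrightarrow\int_\Omega|f-f_\Omega|^p\dd x.
\end{gather*}
Hence $\liminf R^{-sp}P(R)\ge P_0$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:lines} and \ref{cor:gap}]
For $sp<d$, Theorem \ref{thm:general} gives $P(R)\asymp R^d/(1+\Phi(R))$. So the equivalences in Corollary \ref{cor:lines} follow from parts (ii) and (iii) of Proposition \ref{prop:lines}. Inserting part (ii) into Theorem \ref{thm:main}(i) gives the asymptotic formula. For Corollary \ref{cor:gap}, note that $2s<d$, that $1/M=1/v_++1/v_-$ for $p=2$, and that $\lambda(\varepsilon)=\varepsilon^{-2s}/P(1/\varepsilon)$ by scaling.
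\end{proof}

We close with two examples for the model kernel. In both, $x=(x_1,\tilde x)\in\R\times\R^{d-1}$ and
\[
D=D^-\cup\Gamma\cup D^+,\qquad\Gamma=\{x\mid|\tilde x|<1\},
\]
where $\Gamma$ is the tube of \cite[Example 13]{KW}. Condition A$^*$ holds by Lemma \ref{lem:uniform} with $G=\Gamma\cap\{|x_1|<2\}$. We describe lines with $\theta_1>0$ by $\tilde x=a+x_1\xi$ with $a,\xi\in\R^{d-1}$. Then $\mathrm d\mu=(1+|\xi|^2)^{-(d+1)/2}\dd a\dd\xi$. Such a line passes through the corridor if and only if $|a+\xi|<1$ and $|a-\xi|<1$.

\begin{example}
Let $D^\pm=\{\pm x_1>1\}$. Every line through the corridor lies in $D$, so
\[
m_\infty=\int_{|\zeta|<1}\int_{|\zeta'|<1}\frac{4\dd\zeta\dd\zeta'}{(4+|\zeta-\zeta'|^2)^{(d+1)/2}} .
\]
For $d=2$ this equals $4(\sqrt2-1)$. If also $p=2$, then $M=\pi/4$. In the borderline case $s=\frac12$ of the Cauchy kernel we obtain
\[
P(R)\sim\frac{\pi}{32(\sqrt2-1)}\,\frac{R^2}{\log R}.
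\]
\end{example}

\begin{example}\label{ex:rates}
For $\tau\in[0,1]$ let $D^\pm=\{\pm x_1>1,\ x_2>-|x_1|^\tau\}$. These sets are convex and have volume growth $R^d$. They contain $\Gamma\cap\{\pm x_1>1\}$, so \eqref{eq:C} holds with $\widetilde\Gamma=\Gamma$. We claim that $m(r)\asymp r^{\tau-1}$ for large $r$.

Let $a_2$ and $\xi_2$ be the components of $a$ and $\xi$ in the $x_2$-direction. A line in $\cL_r$ has $|a|,|\xi|<1$, and it satisfies $a_2\pm\xi_2t_\pm>-t_\pm^\tau$ for some $t_\pm\asymp r$. This forces $|\xi_2|\lesssim r^{\tau-1}$. Conversely, let $|a|,|\xi|<\frac12$ and $|\xi_2|<\frac14r^{\tau-1}$. Then the line passes through the corridor, and $|x_2|<|x_1|^\tau$ on it for $1\le|x_1|\le2r$. So it belongs to $\cL_r$, and the claim follows.

For $sp<d$, Theorem \ref{thm:main} now gives
\[
P(R)\asymp
\begin{cases}
R^{d-\tau+sp},&sp<\tau,\\
R^d/\log R,&sp=\tau,\\
R^d,&sp>\tau .
\end{cases}
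\]
Thus for fixed $sp<1$ every exponent in $[d-1+sp,d]$ occurs. By Theorem \ref{thm:general} and the boundedness of $m$, no power outside this interval can occur for any domain satisfying Condition A$^*$.
\end{example}

\begin{remark}
For $\tau<1$ and $sp<1$, the bound $P(R)\lesssim R^{d-1+sp}$ fails in Example \ref{ex:rates}. So if the infinite tube is admitted as a corridor, as it is in \cite[Example 13]{KW}, then \cite[Theorem 3(ii)]{KW} needs a stronger hypothesis than \eqref{eq:C}. The argument given there applies an inequality of type \eqref{eq:convex} to a piece of $\widetilde\Gamma$ of diameter $R$. The volume of this piece may be of order $R$, whereas the inequality requires order $R^d$. By Corollary \ref{cor:lines}, the bound holds precisely when $D$ contains a line with direction in $K^+\cap(-K^-)$.
\end{remark}

\end{document}
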